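# $t$-structures and torsion theories: a short proof of the Rosetta stone

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of a theorem of Fiorenza and Loregian [FL16], which is the main result of the thesis [Lor20, Thm. **3.1.1**] and is called the "Rosetta stone" there:

> The $t$-structures on a stable $\infty$-category correspond bijectively to its normal torsion theories.

The simplification comes from the choice of the two classes of arrows. Given a $t$-structure, take on the left the *pushouts of arrows of* $\mathbf C_{\ge0}$, and on the right the *pullbacks of arrows of* $\mathbf C_{<0}$. Orthogonality then amounts to the fact that a square of contractible spaces is cartesian. One diagram of three squares provides both the factorizations and the 3-for-2 property. The two constructions are mutually inverse because a factorization system cannot be enlarged on both sides at once.

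### Structure of the paper

Section **1** contains the definitions and two elementary facts about orthogonality. Section **2** proves the theorem. Section **3**, on which that proof does not depend, shows that the word "normal" can be deleted from the statement.

### A word on earlier work

Torsion theories were related to factorization systems in ordinary categories by Cassidy, Hébert and Kelly [CHK85] and by Rosický and Tholen [RT07].

The proof in [Lor20] constructs a factorization *functor*. It obtains orthogonality from Korostenski and Tholen's recognition theorem for such functors [KT93, Thm. **A**], transported from ordinary categories, and identifies the resulting classes with the five lemma. It also draws on a preliminary study of reflective factorization systems and of six equivalent forms of normality. Loregian and Virili [LV17] take another route. They introduce factorization systems on triangulated categories and on derivators, prove the theorem in those settings, and recover the $\infty$-categorical statement as a corollary.

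The proof below uses none of these tools. It never needs the factorization, or even the truncations, to be functorial.

The factorization itself is not new. Its middle object is the one of [CHK85] and [RT07, **4.4**], and its use for $t$-structures is credited in [Lor20] to E. Wofsey. Diagram (2.1) below appears in the proof of [Lor20, Lemma **3.1.4**], and descriptions of the two classes by cartesian and cocartesian naturality squares occur in [RT07] and [Lor20]. What changes here is that pushouts and pullbacks *define* the classes, which lets the diagram carry the whole proof.

### Notation and conventions

Throughout, $\mathbf C$ is a stable $\infty$-category and $\mathbf C(X,Y)$ is a mapping space. Subcategories are full and closed under equivalence.

Besides universal properties and the Yoneda lemma, we use two standard facts.

- A square in $\mathbf C$ is a pushout if and only if it is a pullback [Lur17, Prop. **1.1.3.4**]. Following [Lor20], we call such a square a *pullout*.
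- Two adjacent pushout squares paste to a pushout square [Lur09, Lemma **4.4.2.1**].

"Dually" means "by the same argument in $\mathbf C^{\mathrm{op}}$". Passing to $\mathbf C^{\mathrm{op}}$ interchanges the two members of each of the pairs $(\mathcal E,\mathcal M)$ and $(\mathcal T,\mathcal F)$ below.

## 1. Factorization systems and $t$-structures.

> Simplify, simplify.
>
> H. D. Thoreau, *Walden*

**Definition 1.1.** (Orthogonality): For $f\colon A\to B$ and $g\colon X\to Y$, write $f\perp g$ if the square

$$
\begin{array}{ccc}
\mathbf C(B,X)&\longrightarrow&\mathbf C(B,Y)\\
\downarrow&&\downarrow\\
\mathbf C(A,X)&\longrightarrow&\mathbf C(A,Y)
\end{array}\tag{1.1}
$$

is cartesian. Equivalently, every lifting problem of $f$ against $g$ has a contractible space of solutions, since these spaces are the fibers of the comparison map from $\mathbf C(B,X)$ to the pullback.

For a class of arrows $\mathcal K$, write ${}^\perp\mathcal K$ and $\mathcal K^\perp$ for its left and right orthogonal. Both contain all equivalences.

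For a subcategory $\mathcal F$, call $f$ an *$\mathcal F$-equivalence* if $\mathbf C(B,F)\to\mathbf C(A,F)$ is an equivalence for all $F\in\mathcal F$. This says precisely that $f\perp(F\to0)$ for all $F\in \mathcal F$.

A class of arrows is *3-for-2* if it contains all three of $f,g,gf$ as soon as it contains two of them.

**Lemma 1.2.**

1. The class ${}^\perp\mathcal K$ is closed under pushouts, and $\mathcal K^\perp$ is closed under pullbacks.
2. The $\mathcal F$-equivalences form a 3-for-2 class closed under pushouts. An $\mathcal F$-equivalence between objects of $\mathcal F$ is an equivalence.

*Proof.* (1) Let $f'\colon A'\to B'$ be a pushout of $f\colon A\to B$. Then $\mathbf C(B',-)\simeq\mathbf C(A',-)\times_{\mathbf C(A,-)}\mathbf C(B,-)$. Hence the comparison map of (1.1) for $(f',g)$ is a base change of the one for $(f,g)$, and is an equivalence if the latter is. The other assertion is dual.

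(2) The 3-for-2 property is inherited from equivalences of spaces. Closure under pushouts is a case of (1). The last assertion is the Yoneda lemma in $\mathcal F$. $\square$

**Definition 1.3.** (Torsion theory): A *factorization system* is a pair $\mathbb F=(\mathcal E,\mathcal M)$ of classes of arrows such that $\mathcal E={}^\perp\mathcal M$, $\mathcal M=\mathcal E^\perp$, and every arrow is a composite $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. It is a *torsion theory* if both classes are 3-for-2. We put

$$
0/\mathcal E=\{X\mid (0\to X)\in\mathcal E\},\qquad \mathcal M/0=\{X\mid (X\to0)\in\mathcal M\}.
$$

**Remark 1.4.** In a torsion theory, 3-for-2 applied to $0\to X\to0$ shows that each class contains $0\to X$ if and only if it contains $X\to0$. Applied to $0\to X\to Y$ and to $X\to Y\to 0$, it shows that all arrows of $0/\mathcal E$ lie in $\mathcal E$, and all arrows of $\mathcal M/0$ lie in $\mathcal M$.

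**Definition 1.5.** (Normality): Given a torsion theory and an object $X$, choose $(\mathcal E,\mathcal M)$-factorizations $X\to RX\to0$ and $0\to SX\to X$. The torsion theory is *normal* if, for every $X$,

$$
\operatorname{fib}(X\to RX)\in0/\mathcal E\qquad\text{and}\qquad\operatorname{cofib}(SX\to X)\in\mathcal M/0 .
$$

The choices are immaterial. The arrow $X\to RX$ is an $(\mathcal M/0)$-equivalence with target in $\mathcal M/0$, so it is a reflection of $X$ into $\mathcal M/0$ and is unique up to equivalence. The dual statement holds for $SX\to X$.

**Definition 1.6.** ($t$-structure): A *$t$-structure* is a pair of subcategories $\mathfrak t=(\mathcal T,\mathcal F)$, usually written $(\mathbf C_{\ge0},\mathbf C_{<0})$, such that:

- (i) $\mathbf C(T,F)$ is contractible for $T\in\mathcal T$ and $F\in\mathcal F$;
- (ii) $\mathcal T[1]\subseteq\mathcal T$ and $\mathcal F[-1]\subseteq\mathcal F$;
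- (iii) every $X$ sits in a fiber sequence $X_{\ge0}\to X\to X_{<0}$ with $X_{\geq 0}\in\mathcal T$ and $X_{<0}\in\mathcal F$.

This is the same as a $t$-structure on $\mathrm{Ho}(\mathbf C)$ in the sense of [BBD82], because $\pi_n\mathbf C(T,F)=\pi_0\mathbf C(T[n],F)$.

Both subcategories contain $0$. Indeed, for $X=0$ the object $X_{\ge0}\simeq X_{<0}[-1]$ lies in $\mathcal T\cap\mathcal F$, so it is zero by (i).

## 2. The Rosetta stone.

> The way up and the way down are one and the same.
>
> Heraclitus, fr. 60

To a normal torsion theory $\mathbb F=(\mathcal E,\mathcal M)$ we assign the pair $\mathfrak t(\mathbb F)=(0/\mathcal E,\mathcal M/0)$. To a $t$-structure $\mathfrak t=(\mathcal T,\mathcal F)$ we assign the pair $\mathbb F(\mathfrak t)=(\mathcal E(\mathfrak t),\mathcal M(\mathfrak t))$, where

$$
\begin{aligned}
\mathcal E(\mathfrak t)&=\{\text{pushouts in }\mathbf C\text{ of arrows between objects of }\mathcal T\},\\
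\mathcal M(\mathfrak t)&=\{\text{pullbacks in }\mathbf C\text{ of arrows between objects of }\mathcal F\}.
\end{aligned}
$$

**Theorem 2.1.** (The Rosetta stone): *For every stable $\infty$-category $\mathbf C$, the assignments $\mathbb F\mapsto\mathfrak t(\mathbb F)$ and $\mathfrak t\mapsto\mathbb F(\mathfrak t)$ are mutually inverse bijections between the normal torsion theories on $\mathbf C$ and the $t$-structures on $\mathbf C$.*

We check that each assignment takes values where it should, and then that they are inverse.

**Proposition 2.2.** *If $\mathbb F$ is a normal torsion theory, then $\mathfrak t(\mathbb F)$ is a $t$-structure.*

*Proof.* Axiom (i) is the relation $(0\to T)\perp(F\to0)$. For (ii), let $T\in0/\mathcal E$. Then $T\to0$ lies in $\mathcal E$, and so does its pushout $0\to T[1]$. The other inclusion is dual. For (iii), take $\operatorname{fib}(X\to RX)\to X\to RX$ and use normality. $\square$

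**Lemma 2.3.** (The staircase): *Let $\mathfrak t$ be a $t$-structure. For every $f\colon X\to Y$ there is a diagram of three pullout squares*

$$
\begin{array}{ccccc}
X_{\ge0}&\xrightarrow{\ u\ }&Y_{\ge0}&\longrightarrow&0\\
\downarrow&&\downarrow&&\downarrow\\
X&\xrightarrow{\ e\ }&Z&\longrightarrow&X_{<0}\\
&&{\scriptstyle m}\downarrow\phantom{\scriptstyle m}&&\phantom{\scriptstyle v}\downarrow{\scriptstyle v}\\
&&Y&\longrightarrow&Y_{<0}
\end{array}\tag{2.1}
$$

*with $f\simeq me$. In particular $e\in\mathcal E(\mathfrak t)$ and $m\in\mathcal M(\mathfrak t)$.*

*Proof.* The space $\mathbf C(X_{\ge0},Y_{<0})$ is contractible, so the composite $X_{\ge0}\to X\to Y$ lifts to an arrow $u$ into the fiber $Y_{\ge0}$ of $Y\to Y_{<0}$. Define $Z$ by the upper left pushout. The arrows $f$ and $Y_{\ge0}\to Y$ induce $m\colon Z\to Y$.

Form the other two squares as pushouts, first the upper one and then the lower one. By pasting, their new corners are $\operatorname{cofib}(X_{\ge0}\to X)\simeq X_{<0}$ and $\operatorname{cofib}(Y_{\ge0}\to Y)\simeq Y_{<0}$. By stability, all three squares are also pullbacks. $\square$

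**Proposition 2.4.** *If $\mathfrak t=(\mathcal T,\mathcal F)$ is a $t$-structure, then $\mathbb F(\mathfrak t)$ is a normal torsion theory, and $\mathcal E(\mathfrak t)$ is the class of $\mathcal F$-equivalences.*

*Proof.* An arrow of $\mathcal T$ is left orthogonal to an arrow of $\mathcal F$, because all four corners of (1.1) are contractible. Lemma **1.2**(1) therefore gives the first of the inclusions

$$
\mathcal E(\mathfrak t)\ \subseteq\ {}^\perp\mathcal M(\mathfrak t)\ \subseteq\ \{\mathcal F\text{-equivalences}\}.\tag{2.2}
$$

The second holds because $F\to0$ lies in $\mathcal M(\mathfrak t)$ for every $F\in\mathcal F$.

Conversely, let $f$ be an $\mathcal F$-equivalence and consider (2.1). By (2.2), $e$ is an $\mathcal F$-equivalence. By Lemma **1.2**(2), so is $m$, and so is its pushout $v$. As $v$ is an arrow of $\mathcal F$, it is an equivalence. Its pullback $m$ is then an equivalence, whence $f\in\mathcal E(\mathfrak t)$.

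Thus the three classes in (2.2) coincide. In particular $\mathcal E(\mathfrak t)={}^\perp\mathcal M(\mathfrak t)$, and this class is 3-for-2. Dually, $\mathcal M(\mathfrak t)=\mathcal E(\mathfrak t)^\perp$, and this class is 3-for-2. Factorizations exist by Lemma **2.3**, so $\mathbb F(\mathfrak t)$ is a torsion theory.

Finally, $X\to X_{<0}$ is a pushout of $X_{\ge0}\to0$, so $X\to X_{<0}\to0$ is an $\mathbb F(\mathfrak t)$-factorization. The fiber of its first arrow is $X_{\ge0}\in\mathcal T\subseteq0/\mathcal E(\mathfrak t)$. Together with its dual, this is normality. $\square$

**Proposition 2.5.** *We have $\mathfrak t(\mathbb F(\mathfrak t))=\mathfrak t$ and $\mathbb F(\mathfrak t(\mathbb F))=\mathbb F$.*

*Proof.* By definition $\mathcal T\subseteq0/\mathcal E(\mathfrak t)$. If $X\in0/\mathcal E(\mathfrak t)$, the composite $0\to X\to X_{<0}$ is an $\mathcal F$-equivalence between objects of $\mathcal F$. Hence $X_{<0}\simeq0$ and $X\simeq X_{\ge0}\in\mathcal T$. Dually $\mathcal M(\mathfrak t)/0=\mathcal F$.

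Now let $\mathbb F=(\mathcal E,\mathcal M)$ and $\mathfrak t=\mathfrak t(\mathbb F)$. The class $\mathcal E$ contains the arrows of $0/\mathcal E$ and is closed under pushouts, so $\mathcal E(\mathfrak t)\subseteq\mathcal E$. Dually $\mathcal M(\mathfrak t)\subseteq\mathcal M$. Taking orthogonals reverses these inclusions:

$$
\mathcal E={}^\perp\mathcal M\subseteq{}^\perp\mathcal M(\mathfrak t)=\mathcal E(\mathfrak t),\qquad
\mathcal M=\mathcal E^\perp\subseteq\mathcal E(\mathfrak t)^\perp=\mathcal M(\mathfrak t).\qquad\square
$$

This proves Theorem **2.1**.

**Remark 2.6.** The bijection is the one of [Lor20]. The arrow $X\to X_{<0}$ is an $\mathcal F$-equivalence with target in $\mathcal F$, so it is the unit of a reflection $\tau_{<0}\colon\mathbf C\to\mathcal F$. By adjunction and the Yoneda lemma, the $\mathcal F$-equivalences are the arrows inverted by $\tau_{<0}$. Proposition **2.4** and its dual therefore give

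$$
\mathcal E(\mathfrak t)=\{f\mid\tau_{<0}f\text{ is an equivalence}\},\qquad
\mathcal M(\mathfrak t)=\{f\mid\tau_{\ge0}f\text{ is an equivalence}\}.
$$

Both formulas for the middle object of a factorization can be read off (2.1):

$$
X\amalg_{X_{\ge0}}Y_{\ge0}\ \simeq\ Z\ \simeq\ X_{<0}\times_{Y_{<0}}Y .
$$

## 3. Normality is automatic.

> Frustra fit per plura quod potest fieri per pauciora.
>
> William of Ockham

The scarcity of non-normal torsion theories is discussed in [Lor20, Remark **2.3.7**], following [CHK85, RT07]. In a stable $\infty$-category there are none, as the top two squares of the staircase show.

**Proposition 3.1.** *Every torsion theory $(\mathcal E,\mathcal M)$ on $\mathbf C$ is normal.*

*Proof.* Let $K=\operatorname{fib}(X\to RX)$ and choose an $(\mathcal E,\mathcal M)$-factorization $K\to RK\to0$. Pushing it out along $K\to X$ gives two pullout squares

$$
\begin{array}{ccccc}
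K&\longrightarrow&RK&\longrightarrow&0\\
\downarrow&&\phantom{\scriptstyle j}\downarrow{\scriptstyle j}&&\downarrow\\
X&\xrightarrow{\ e\ }&P&\xrightarrow{\ p\ }&RX .
\end{array}
$$

By pasting, the last corner is $\operatorname{cofib}(K\to X)\simeq RX$, and $pe$ is the given arrow $X\to RX$.

The arrow $j$ is a pullback of $0\to RX$, so it lies in $\mathcal M$. Since $RK\to0$ also lies in $\mathcal M$, 3-for-2 gives $P\in\mathcal M/0$.

The arrow $e$ is a pushout of $K\to RK$, so it lies in $\mathcal E$. Since $pe$ also lies in $\mathcal E$, 3-for-2 gives $p\in\mathcal E$.

Thus $p$ is an $(\mathcal M/0)$-equivalence between objects of $\mathcal M/0$, hence an equivalence. So is its pullback $RK\to0$. Therefore $K\to0$ lies in $\mathcal E$, and $K\in0/\mathcal E$ by Remark **1.4**. The other half of normality is dual. $\square$

**Corollary 3.2.** *The $t$-structures on a stable $\infty$-category correspond bijectively to the factorization systems both of whose classes are 3-for-2.* $\square$

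**Remark 3.3.** The idea behind Proposition **3.1** is that of [Lur17, Prop. **1.2.1.16**]: a reflective subcategory of $\mathbf C$ closed under extensions is the right half of a $t$-structure. The extension closure of $\mathcal M/0$ is recorded in [Lor20, Prop. **2.3.19**], although normality is kept as a hypothesis there. For abelian categories, Gao, Yang and Zhang [GYZ26, Thm. **D**] classify the orthogonal model structures whose cofibrations and fibrations are 3-for-2, likewise without a normality hypothesis.
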